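# A Short Proof of Knill's Bounds for Identifying Subset Members with Subset Queries

Claude

*Autonomous unpublished manuscript*

**Abstract**

In group testing, an unknown subset $P$ of $n$ objects has to be found by asking which of various pools of objects meet it. A trivial two-stage algorithm tests $v$ fixed pools and then tests single objects. Let each object belong to $P$ independently with probability $p/n$, where $p$ is constant. Knill proved that the number of pools needed to make the second stage short is of order $\log(n)\log(n)/\log\log(n)$. His lower bound, and its later refinement by Levenshtein, use linear programming. We give a short, self-contained proof of both directions. The lower bound comes from one union bound, and the upper bound from the inequality $u(1-u)\le 1/4$. We recover Knill's lower bound with the same constant and his upper bound with a smaller one, so that the two differ by a factor of $1/\ln 2$. His theorem on adaptive algorithms follows with better exponents.

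## 1 Introduction

Let $\mathcal O$ be a set of $n$ objects and $P\subseteq\mathcal O$ an unknown set of *positive* objects. A *pool* is a subset of $\mathcal O$. Its test is positive if it meets $P$ and negative otherwise. A *trivial two-stage* algorithm tests $v$ pools fixed in advance, and then tests as many single objects as it needs to be certain of $P$.

After the first stage, the *candidates* are the objects that lie in no negative pool. They form a set $\bar P\supseteq P$. The members of $\bar P\setminus P$ are the *unresolved negatives*, and their expected number is
$$\tilde d=\mathrm{Exp}(|\bar P\setminus P|).$$
Every unresolved negative $x$ must be tested individually, because $P$ and $P\cup\{x\}$ agree on all the pools and on all other single objects. So the number $q_2$ of second-stage tests satisfies $\mathrm{Exp}(q_2)\ge\tilde d$.

Our purpose is to give simple proofs of the main results of Knill [8]. The first concerns a fixed number of positives.

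THEOREM 1.1. *Let $1\le k\le n$, and let $P$ be a uniformly random $k$-subset of $\mathcal O$. For any $v$ pools,*
$$\mathrm{Exp}(|\bar P|)\ \ge\ \Big(1-\frac1{k+1}\Big)\frac{n}{2^{v/k}}.$$

This implies Theorem 1.1 of [8], where the bound is $(1-4/k)\,n/2^{v/k}-k$.

Call $P$ *Bernoulli* with parameter $p$ if it contains each object independently with probability $p/n$. Throughout, $p>0$ is constant, $n$ is large, and
$$\ell=\ln(n)/\ln\ln(n).$$
Terms written $o(1)$ may depend on the constants in a statement, but not on the pools. The main theorem is the following.

THEOREM 1.2. *Let $P$ be Bernoulli with parameter $p$, and fix $\beta>0$.*

*(i) If $\beta<1$, then any $v\le\beta^2\ell\log_2(n)$ pools have $\tilde d\ge n^{1-2\beta-o(1)}$.*

*(ii) There are $v=(1+o(1))\,\beta^2\ell\log_2(n)/\ln 2$ pools with $\tilde d\le n^{1-2\beta+o(1)}$. They can be chosen so that $\mathrm{Exp}(q_2)$ obeys the same bound.*

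Part (i) is the lower bound in Theorem 1.2 of [8], which is proved there for $0<\beta<1/2$ [8, Theorem 3.4]. Letting $\beta$ tend to $0$ shows that $v=o(\ell\log(n))$ forces $\mathrm{Exp}(q_2)=n^{1-o(1)}$.

The upper bound in [8] says that, for each $\epsilon>0$, one can achieve $\tilde d=O(n^{-\epsilon/2})$ with $(e^{1+\epsilon}+o(1))\,\ell\ln(n)$ pools. To recover it, put $\beta=(1+\epsilon)/2$ in part (ii). This gives $\tilde d\le n^{-\epsilon+o(1)}$, and the coefficient of $\ell\ln(n)$ is
$$\frac{(1+\epsilon)^2}{(2\ln2)^2}<(1+\epsilon)^2<e^{1+\epsilon}.$$
Adding pools cannot increase $\tilde d$, so Knill's bound follows.

## 2 Overview of earlier work and comparison of proofs

Knill [8] relaxes the choice of pools to a linear program. He reduces the program by symmetry, passes to the dual, constructs a feasible dual solution, and estimates its value by locating the maximum of a polynomial. This bounds the mean of $|\bar P|$ for $k$ positives. He then conditions on the rare event that $|P|$ is of order $\ell$. That last idea is his, and we use it unchanged.

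Berger and Levenshtein [3] treated a wider range of probabilities, using linear programming and random selection. Levenshtein [9] then found a sharp bound on the mean of $|\bar P|$, which is attained by certain Steiner designs. It implies $\mathrm{Exp}(|\bar P|)\ge n/2^{v/k}$, slightly more than Theorem 1.1. His argument, which combines averaging with linear programming, is the simplest earlier route to the lower bound that we know. The correlation-inequality method of Mézard and Toninelli [10] is sharp when there are many more positives, but for a constant expected number they refer back to [3, 8]. Our description of [3, 9] rests on their abstracts and on the accounts in [7, 10], so we make no priority claim for the constant in part (ii).

There are two simplifications here.

First, the lower bound does not require minimizing the mean of $|\bar P|$. It is enough that $\bar P$ is large half of the time, and this follows from a union bound over the outcomes of the tests. The counting involved is a standard idea. Its worst-case form appears for membership testers [5] and for superimposed codes [6]. Probabilistic forms appear for exact recovery [2] and for list decoding [11]. Our observation is that it replaces the whole linear programming argument without changing the constant. It also bounds a probability directly, which shortens the application to adaptive algorithms.

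Second, the upper bound in [8] is proved by splitting a sum over $|P|$ at a carefully chosen point and estimating the two parts. We instead bound the chance that an object is unresolved by an exponential function of $|P|$, whose expectation has a closed form. The pools themselves are familiar. They are independent random partitions, as in a partitioned version of Bloom's filter [4] and in the constant tests-per-item design of [1].

Section 3 proves the lower bounds and Section 4 the upper bound. Section 5 treats adaptive algorithms, and Section 6 lists two problems. No result from the literature is used in the proofs.

## 3 Lower bounds by counting

**3.1 A fixed number of positives.** We use only two properties of $\bar P$. It contains $P$, and it takes at most $2^v$ values, since it is determined by the $v$ test results.

LEMMA 3.1. *Let $P$ be a uniformly random $k$-subset of $\mathcal O$. For any $v$ pools and any real $m\ge0$,*
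$$\mathrm{Prob}(|\bar P|\le m)\le 2^v(m/n)^k.$$

*Proof.* If $|\bar P|\le m$, then $P\subseteq C$ for some possible value $C$ of $\bar P$ with $|C|\le m$. There are at most $2^v$ such sets $C$, and each contains $P$ with probability $\binom{|C|}{k}/\binom nk\le(m/n)^k$. ∎

*Proof of Theorem 1.1.* Put $s=n/2^{v/k}$. By the lemma,
$$\mathrm{Exp}(|\bar P|)\ge\int_0^s\mathrm{Prob}(|\bar P|>m)\,dm\ge\int_0^s\big(1-(m/s)^k\big)\,dm=s-\frac{s}{k+1}.\qquad∎$$

**3.2 The Bernoulli distribution.** Multiplying the two bounds in the next theorem gives Theorem 1.2(i).

THEOREM 3.1. *Let $P$ be Bernoulli, $0<\beta<1$ and $v\le\beta^2\ell\log_2(n)$. With probability at least $n^{-\beta-o(1)}$ there are at least $n^{1-\beta}/3$ unresolved negatives.*

*Proof.* Let $k=\lceil\beta\ell\rceil$ and $m=n^{1-\beta}/2$. Since $k\ln(k)=(\beta+o(1))\ln(n)$ and $k=o(\ln(n))$,
$$\mathrm{Prob}(|P|=k)\ \ge\ \Big(\frac nk\Big)^k\Big(\frac pn\Big)^k\Big(1-\frac pn\Big)^n=n^{-\beta-o(1)}.$$
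Given $|P|=k$, the set $P$ is uniform. As $2^v\le n^{\beta k}$, Lemma 3.1 bounds the conditional probability of $|\bar P|\le m$ by
$$n^{\beta k}(m/n)^k=2^{-k}\le 1/2.$$
In the remaining cases $|\bar P\setminus P|>m-k\ge n^{1-\beta}/3$. ∎

## 4 Random construction of pools

Fix integers $w\ge1$ and $b\ge2$. Form $w$ rows of $b$ pools each, so that $v=wb$. In each row, put each object into one uniformly random pool, making all choices independently of each other and of $P$. Write $z=(1-1/b)^{-w}$.

Call an object $x$ *hidden* if every pool containing $x$ meets $P\setminus\{x\}$, and let $H$ be the set of hidden objects. The unresolved negatives are exactly the hidden objects outside $P$.

LEMMA 4.1. *For each fixed $P$, the expectation of $|H|$ over the choice of pools is at most $n4^{-w}z^{|P|}$.*

*Proof.* In a given row, the pool of $x$ misses $P\setminus\{x\}$ with probability at least $u=(1-1/b)^{|P|}$. The rows are independent and $u(1-u)\le1/4$. Hence $x$ is hidden with probability at most
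$$(1-u)^w\le(4u)^{-w}=4^{-w}z^{|P|}.\qquad∎$$

*Proof of Theorem 1.2(ii).* Take
$$w=\lceil\beta\log_2(n)\rceil,\qquad b=1+\lceil w/\ln(\ell)\rceil.$$
Then $wb=(1+o(1))\beta^2\ell\log_2(n)/\ln2$. Also $4^{-w}\le n^{-2\beta}$ and $z\le e^{w/(b-1)}\le\ell$. For $t\ge0$, the Bernoulli distribution satisfies
$$(4.1)\qquad \mathrm{Exp}(t^{|P|})=\big(1+p(t-1)/n\big)^n\le e^{pt}.$$
By Lemma 4.1, the average of $\tilde d$ over the choice of pools is therefore at most $n^{1-2\beta}e^{p\ell}=n^{1-2\beta+o(1)}$. Some choice of pools does at least as well as the average. This proves the bound on $\tilde d$.

To bound $q_2$, we must also allow for tests of positive objects. Let the second stage do nothing if only one set is consistent with the first-stage results, and test all candidates otherwise.

Suppose that $H$ is empty. Then every consistent set lies in $\bar P=P$. Each $x\in P$ is the only member of $P$ in some pool, so every consistent set contains $x$. Thus $P$ is determined and $q_2=0$.

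If $H$ is not empty, then $q_2\le|P|+|H|$. In both cases
$$q_2\le(|P|+1)|H|\le2^{|P|}|H|.$$
Lemma 4.1 and (4.1) with $t=2\ell$ bound the average of $\mathrm{Exp}(q_2)$ by $n^{1-2\beta}e^{2p\ell}=n^{1-2\beta+o(1)}$. Pools that achieve this bound achieve it for $\tilde d\le\mathrm{Exp}(q_2)$ as well. ∎

## 5 Consequences for adaptive algorithms

Now consider any algorithm that always identifies $P$ correctly. It is run on a succession of instances with the same objects, and it may construct new pools at any time and reuse old ones.

THEOREM 5.1. *Let $0<\beta<1$ and $\gamma>\beta$. Suppose that the algorithm is run on $N=\lceil n^\gamma\rceil$ independent Bernoulli instances. With probability at least $1-\exp(-n^{\gamma-\beta-o(1)})$, it constructs more than $v=\beta^2\ell\log_2(n)$ non-singleton pools, or it averages at least $n^{1-2\beta-o(1)}$ individual tests per instance.*

This implies Theorem 5.1 of [8]. That theorem assumes $\beta<1/4$ and $\gamma>2\beta$, and its two exponents are $\gamma-2\beta$ and $1-4\beta$.

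*Proof.* Fix any random choices made by the algorithm. Let $\rho=n^{-\beta-o(1)}$ be the probability bound of Theorem 3.1. Call an instance *hard* if the non-singleton pools constructed before it number more than $v$, or leave at least $n^{1-\beta}/3$ of its negatives unresolved.

Whatever the earlier instances were, the next one is hard with probability at least $\rho$. So the number $h$ of hard instances satisfies $\mathrm{Exp}(2^{-h})\le(1-\rho/2)^N\le e^{-\rho N/2}$. By Markov's inequality,
$$\mathrm{Prob}(h\le\rho N/2)\le(2/e)^{\rho N/2}=\exp(-n^{\gamma-\beta-o(1)}).$$

Suppose that $h>\rho N/2$ and that at most $v$ non-singleton pools are constructed in all. Then at most $v$ instances involve a new one. In every other hard instance, each unresolved negative must be tested individually, for the reason given in Section 1. Since $v/N=o(\rho)$, the average number of individual tests is at least
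$$(\rho/2-v/N)\,n^{1-\beta}/3=n^{1-2\beta-o(1)}.\qquad∎$$

## 6 Two problems

PROBLEM 6.1. By Theorem 1.2, the least $c$ beyond which $c\,\ell\ln(n)$ pools can make $\tilde d$ tend to zero lies between $1/(4\ln2)\approx0.36$ and $1/(2\ln2)^2\approx0.52$. What is its value? This is a form of Problem 6.1 of [8].

PROBLEM 6.2. Does Theorem 1.2(i) hold for $\beta>1$? In that range the quantity $n/2^{v/k}$, with $k=\lceil\beta\ell\rceil$, can be smaller than $1$. Neither the argument of [8] nor ours then applies.
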